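\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Lam}{\Lambda}
\newcommand{\ze}{\zeta}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Eisenstein Lattices and Calabi-Yau 3-folds]{Eisenstein Lattices and Calabi-Yau 3-folds of Type $\mathrm{III}_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{2020 Mathematics Subject Classification.} Primary: 14J32, 14L30. Secondary: 20C15, 20H15.\\
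\textit{Keywords}: Calabi-Yau threefolds, torus quotients, Eisenstein integers}

\begin{abstract}
Glei\ss ner and Kotonski showed, with the help of a computer, that there are exactly eight quotients of abelian threefolds by volume-preserving actions with finite, non-empty fixed locus. We give a short proof by hand. It brings each action into a normal form by a choice of coordinates, and it includes a proof of Oguiso and Sakurai's list of the possible groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a \textit{Calabi-Yau threefold} we mean a projective, $\mathbb Q$-factorial, terminal threefold $Y$ with $K_Y\sim 0$ and $h^1(\mathcal O_Y)=0$. A non-trivial birational contraction $f\colon Y\to Z$ has \textit{type} $\mathrm{III}_0$ if $c_2(Y)\cdot f^*H=0$ for an ample divisor $H$ on $Z$. Through the work of Shepherd-Barron and Wilson \cite{SW}, Oguiso \cite{Og}, and Oguiso and Sakurai \cite{OS}, these contractions are known to be the crepant resolutions of the quotients $A/G$ of abelian threefolds by finite groups that preserve the volume form and have a finite, non-empty fixed locus.

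There are two simply connected quotients of this kind, by results of Roan, Yau and Oguiso (\cite{RY}, \cite{Og}, see also \cite{Ro}). For the remaining ones, Oguiso and Sakurai found the groups and the linear parts of the actions \cite[Theorem~3.4]{OS}. Glei\ss ner and Kotonski then completed the classification \cite[Theorem~1.1]{GK22}. The purpose of this article is to give a simpler proof of their theorem.

\begin{theo}[Glei\ss ner--Kotonski]\label{theo:main}
Suppose that a finite group $G$ acts holomorphically and without translations on an abelian threefold $A=\CC^3/\Lam$, preserves the volume form, and has a finite, non-empty fixed locus. Then $G$ is isomorphic to $\ZZ_7$, $\ZZ_3$, $\ZZ_3^2$ or
\[
\He(3)=\langle g,h,k\mid g^3=h^3=k^3=[g,k]=[h,k]=1,\ [g,h]=k\rangle .
\]
Each row of the following table defines such an action, and $A/G$ is biholomorphic to exactly one of the resulting quotients $Z_1,\dots,Z_8$. No two of them are homeomorphic.
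\begin{center}
{\footnotesize\renewcommand{\arraystretch}{1.4}\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|l|c|c|}\hline
$i$ & $G$ & $\Lam$ & \textup{generators} & \textup{singularities} & $\pi_1(Z_i)$\\ \hline\hline
$1$ & $\ZZ_7$ & $\bigoplus_{j=0}^5\ZZ(\ze_7^j,\ze_7^{2j},\ze_7^{4j})$ & $\diag(\ze_7,\ze_7^2,\ze_7^4)z$ & $7\times\frac17(1,2,4)$ & $\{1\}$\\ \hline\hline
$2$ & $\ZZ_3$ & $R^3$ & $\ze_3z$ & $27\times\frac13(1,1,1)$ & $\{1\}$\\ \hline\hline
$3$ & $\ZZ_3^2$ & $R^3$ & $Dz+(t,t,t),\quad \ze_3z$ & $9\times\frac13(1,1,1)$ & $\ZZ_3$\\ \hline
$4$ & $\ZZ_3^2$ & $R^3+\ZZ(t,t,0)$ & $Dz+\frac13(1,1,3t),\quad \ze_3z$ & $9\times\frac13(1,1,1)$ & $\ZZ_3$\\ \hline
$5$ & $\ZZ_3^2$ & $R^3+\ZZ(t,t,t)$ & $Dz+\frac13(1,1,1),\quad \ze_3z$ & $9\times\frac13(1,1,1)$ & $\ZZ_3$\\ \hline
$6$ & $\ZZ_3^2$ & $R^3+\ZZ(t,t,t)+\ZZ(t,-t,0)$ & $Dz+\frac13(1,1,1),\quad \ze_3z$ & $9\times\frac13(1,1,1)$ & $\ZZ_3$\\ \hline\hline
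$7$ & $\He(3)$ & $R^3+\ZZ(t,t,t)$ & $Pz+(t,0,0),\quad Dz+\frac23(1,1,1)$ & $3\times\frac13(1,1,1)$ & $\ZZ_3^2$\\ \hline
$8$ & $\He(3)$ & $R^3+\ZZ(t,t,t)+\ZZ(t,-t,0)$ & $Pz+(t,0,0),\quad Dz+\frac23(1,1,1)$ & $3\times\frac13(1,1,1)$ & $\ZZ_3^2$\\ \hline
\end{tabular}}
\end{center}
Here $R:=\ZZ[\ze_3]$, $t:=(1+2\ze_3)/3$,
\[
D:=\diag(1,\ze_3^2,\ze_3)\qquad\text{and}\qquad P(z_1,z_2,z_3):=(z_3,z_1,z_2).
\]
Every $Z_i$ is Gorenstein, has trivial canonical class, and has a crepant resolution which is a smooth rigid Calabi-Yau threefold. For $i\geq 3$, the universal cover of $Z_i$ is $Z_2$.
\end{theo}

\begin{rem}
In the version of \cite{GK22} used here, the vector in row~6 is printed as $\frac13(1,1,2)$. With that vector the two generators do not commute, because $(t,t,2t)\notin\Lam$. We use $\frac13(1,1,1)$, as Glei\ss ner and Kotonski do when they restate the theorem in \cite[Table~1]{GK25}.
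\end{rem}

The proof in \cite{GK22} takes the results of \cite{RY}, \cite{Og} and \cite{OS} as its starting point. It lists candidate lattices, enumerates cocycles with MAGMA, and computes the orbits of certain normalizers on $H^1(G,A)$. The same method is used for non-Gorenstein quotients in \cite{GK25} (see also \cite{Ko}). Earlier, Bauer and Glei\ss ner \cite{BG} had found $Z_3$ and $Z_5$ and told them apart. In string theory, Fischer, Ratz, Torrado and Vaudrevange \cite{FRTV} listed by computer all six-dimensional space groups with point group in $\mathrm{SU}(3)$, a class that contains the ones occurring here.

Two choices replace the enumeration in our proof. First, we normalize the \emph{projections} of the lattice to the eigenlines of $D$, whereas \cite{GK22} normalizes its intersections with them. The units of $R$ then absorb the translation part, so that all actions of $\ZZ_3^2$ are given by a single formula. Second, for $\He(3)$ we place the origin at the fixed point of a commutator of affine lifts. This reduces the extra generator to three candidates, of which only one is allowed. No group cohomology, normalizers or Bieberbach theorems are needed, and we assume none of the classification results above.

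The article is arranged as follows. In Section~\ref{sec:prelim}, we determine the groups by a character count and treat the singularities and their resolutions. In Section~\ref{sec:cryst}, we read off topological invariants from the crystallographic group of a quotient. Section~\ref{sec:fine} contains the normal forms, and Section~\ref{sec:proof} assembles the proof.

\bigskip
\textbf{Notation.} We write $\ZZ_n=\ZZ/n\ZZ$ and $\ze_n=\exp(2\pi\sqrt{-1}/n)$, and $\Phi_n$ is the $n$-th cyclotomic polynomial. In both $\CC^3$ and $\FF_3^3$, the unit vectors are $e_1,e_2,e_3$ and $e:=(1,1,1)$. The $i$-th coordinate function is $p_i$. The \textit{fixed locus} of an action consists of the points fixed by some element other than $1$. An automorphism is \textit{free} if it has no fixed point.

\section{Preliminaries and the Possible Groups}\label{sec:prelim}

The statements of this section are known (\cite{RY}, \cite{Og}, \cite{OS}, \cite{Ro}), and the eigenvalue arguments are the usual ones in the subject. We include proofs, since they can be made short.

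An automorphism $u$ of $A=\CC^3/\Lam$ has the form $u(z)=\rho(u)z+a$. Let $f_u\in\ZZ[x]$ be the characteristic polynomial of $\rho(u)$ on $\Lam$. Its six roots are the three eigenvalues of $\rho(u)$ and their complex conjugates.

\begin{defin}
An action of a finite group $G$ on $A$ is \emph{admissible} if $\rho$ embeds $G$ into $\SL(3,\CC)$ and the fixed locus is finite and non-empty.
\end{defin}

These are the hypotheses of Theorem~\ref{theo:main}. We denote the character of $\rho$ by $\chi$.

\begin{lemma}\label{le:fix}
Let $u(z)=Mz+a$ be an automorphism of $A$.
\begin{enumerate}
\item If $1$ is not an eigenvalue of $M$, then $u$ has exactly $|\det(M-1)|^2$ fixed points. Otherwise, $u$ is free or has infinitely many fixed points.
\item Suppose that $M-1$ has rank two, and let $\ell\neq0$ be a linear form with $\ell\circ M=\ell$. Then $u$ is free if and only if $\ell(a)\notin\ell(\Lam)$.
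\end{enumerate}
\end{lemma}

\begin{proof}
The fixed points form the fibre over $-a$ of the endomorphism $M-1$ of $A$, which gives (1). This fibre is non-empty if and only if $a\in(M-1)\CC^3+\Lam$. In (2), we have $(M-1)\CC^3=\ker\ell$.
\end{proof}

For an admissible action, an element $u\ne1$ therefore has a fixed point exactly when $1$ is not an eigenvalue of $\rho(u)$.

\begin{lemma}\label{le:orders}
Let $G$ act admissibly, and let $u\neq1$ have a fixed point. Then either $\rho(u)=\ze_3^{\pm1}\id$, or $\rho(u)$ has eigenvalues $\xi,\xi^2,\xi^4$ for a primitive seventh root of unity $\xi$.
\end{lemma}

\begin{proof}
Let $n$ be the order of $u$. All powers of $u$ have a fixed point, so all eigenvalues of $\rho(u)$ are primitive $n$-th roots of unity. Thus $f_u$ is a power of $\Phi_n$, and $\deg\Phi_n$ divides $6$. If $n$ were even, then $\rho(u^{n/2})=-\id$ would have determinant $-1$. Hence $n\in\{3,7,9\}$.

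If $n=3$, then $\det\rho(u)=1$ forces the eigenvalues to coincide. If $n=9$, then the eigenvalues are distinct because $f_u=\Phi_9$, and they have the same cube $c=\ze_3^{\pm1}$ by the previous case. Their product is then $c\neq1$, a contradiction. If $n=7$, then $f_u=\Phi_7$, so the eigenvalues are $\ze_7^{\pm1},\ze_7^{\pm2},\ze_7^{\pm4}$ for some choice of three signs. Their product is $1$ only if the signs agree.
\end{proof}

\begin{theo}\label{theo:groups}
For an admissible action, one of the following holds.
\begin{enumerate}
\item There is $k\in G$ with $\rho(k)=\ze_3\id$. Every $u\notin\langle k\rangle$ is free, and $\rho(u)$ has eigenvalues $1,\ze_3,\ze_3^2$. The group $G$ is $\ZZ_3$, $\ZZ_3^2$ or $\He(3)$.
\item The group $G$ is $\ZZ_7$.
\end{enumerate}
If $G$ is cyclic, then in suitable affine coordinates the action is given by row~$1$ or $2$ of the table.
\end{theo}

\begin{proof}
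Suppose that an element $k$ as in (1) exists. It is central. If some $u\notin\langle k\rangle$ had a fixed point, it would have order $7$ by Lemma~\ref{le:orders}. Then $uk$ would have order $21$ and no eigenvalue $1$, contradicting the same lemma. So for $u\notin\langle k\rangle$, the elements $u,uk,uk^2$ are all free, and each of their linear parts has the eigenvalue $1$. This means that $\rho(u)$ has eigenvalues $1,\ze_3,\ze_3^2$. In particular, $u^3=1$ and $\chi(u)=0$, whence
\[
\langle\chi,\chi\rangle=27/|G| .
\]
Thus $G$ has exponent $3$ and order $3$, $9$ or $27$. In the last case $\rho$ is irreducible, so $G$ is the non-abelian group $\He(3)$.

Now suppose that there is no such $k$. Then every non-trivial element with a fixed point has order $7$. Let $S$ be generated by one of them. It has $\Phi_7(1)=7$ fixed points, which are permuted by its normalizer $N$ in $G$. An element of $N$ of prime order other than $7$ would fix one of them, so $N$ is a $7$-group. For $1\ne v\in N$, the polynomial $f_v$ is divisible by some $\Phi_{7^r}$ with $r\geq1$. Hence $f_v=\Phi_7$, and $v$ has trace $-1$ on $\Lam$. The sum of the values of a character is non-negative, so $6-(|N|-1)\geq0$, that is, $N=S$.

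The $|G|/7$ conjugates of $S$ therefore contain $6|G|/7$ non-trivial elements. On each of them, $\chi$ takes a value $\xi+\xi^2+\xi^4=(-1\pm\sqrt{-7})/2$, so that $|\chi-\overline\chi|^2=7$. It follows that
\[
6\leq\langle\chi-\overline\chi,\chi-\overline\chi\rangle
=2\langle\chi,\chi\rangle-2\langle\chi,\overline\chi\rangle\leq2\langle\chi,\chi\rangle .
\]
If $\rho$ had an irreducible constituent of degree $2$ or $3$, we would have $\langle\chi,\chi\rangle\leq2$. Hence $\rho$ is diagonalizable, $G$ is abelian, and $G=N=S$.

Finally, let $G=\ZZ_p$ with $p\in\{3,7\}$, and take a fixed point as origin. Then $\Lam$ is a torsion-free, hence free, module over the principal ideal domain $\ZZ[\ze_p]$. For $p=3$, a basis gives row~2. For $p=7$, choose coordinates in which a generator of $G$ is $\diag(\ze_7,\ze_7^2,\ze_7^4)$. The module $\Lam$ is generated by one vector, whose coordinates are non-zero because $\Lam$ spans $\CC^3$. Scaling them to $1$ gives row~1.
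\end{proof}

We put $G_0:=\langle k\rangle$ in case (1) and $G_0:=G$ in case (2). This is the stabilizer of every point of the fixed locus $F$. We write $X:=A/G$, and $X^\circ=(A\setminus F)/G$ for its smooth locus.

\begin{prop}\label{prop:res}
The quotient $X$ by an admissible action has $81/|G|$ singular points of type $\frac13(1,1,1)$ in case~(1), and seven of type $\frac17(1,2,4)$ in case~(2). It is Gorenstein with $K_X\sim0$, and it has a crepant resolution $\widehat X$ which is a smooth rigid Calabi-Yau threefold.
\end{prop}

\begin{proof}
By Lemma~\ref{le:fix}, the set $F$ has $27$, respectively $7$, points, and $G/G_0$ permutes them freely. This gives the singularities. They are Cohen-Macaulay, and the volume form descends to a nowhere vanishing form on $X^\circ$. So $X$ is Gorenstein with $K_X\sim0$.

Each singularity is toric, given by the cone over a lattice triangle at height one whose edges contain no further lattice points. Star subdivisions at the interior lattice points cut it into triangles with no lattice points besides their vertices, and these are unimodular. We obtain a projective crepant resolution $\widehat X\to X$ such that $\widehat X\setminus X^\circ$ is a union of smooth projective toric surfaces $S_i$ (see \cite[Chapter~2]{Fu}).

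As in \cite{Ro}, we compare the odd cohomology of $\widehat X$ and $A$. For smooth divisors $S_i$ on a projective manifold $Y$, the kernel of $H^j(Y,\CC)\to H^j(Y\setminus\bigcup S_i,\CC)$ is the image of the Gysin map from $\bigoplus H^{j-2}(S_i,\CC)$ \cite[Corollaire~8.2.8]{De}. Our $S_i$ have no odd cohomology. For $j=1,3$, we thus get
\[
H^j(\widehat X,\CC)\hookrightarrow H^j(X^\circ,\CC)=H^j(A\setminus F,\CC)^G=H^j(A,\CC)^G .
\]
No eigenvalue of a generator of $G_0$ equals $1$, and neither does a product of two eigenvalues. Hence $G$ has no non-zero invariants in $H^{1,0}(A)\simeq\overline\rho$ or in $H^{2,1}(A)\simeq\wedge^2\overline\rho\otimes\rho\simeq\rho\otimes\rho$. This gives $b_1(\widehat X)=0$ and $b_3(\widehat X)\leq2$. As $K_{\widehat X}\sim0$, we conclude that $\widehat X$ is Calabi-Yau and that $H^1(\widehat X,T_{\widehat X})\simeq H^{2,1}(\widehat X)=0$.
\end{proof}

\section{Crystallographic Groups and Topological Invariants}\label{sec:cryst}

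Given an admissible action, let $\Gamma$ be the group of all lifts to $\CC^3$ of the elements of $G$. It is a crystallographic group with $\Gamma/\Lam=G$ and $\CC^3/\Gamma=X$. As in \cite{BG} and \cite{GK22}, we use $\Gamma$ to distinguish the quotients, but we need only its lattice.

\begin{prop}\label{prop:pi1}
The map $A/G_0\to X$ is the universal cover, and $\pi_1(X)\simeq G/G_0$.
\end{prop}

\begin{proof}
The elements outside $G_0$ are free, so $G/G_0$ acts freely on $A/G_0$. It remains to show that $X$ is simply connected if $G=G_0$. By Armstrong's theorem \cite{Ar}, $\pi_1(\CC^3/\Gamma)$ is the quotient of $\Gamma$ by the subgroup generated by the elements with a fixed point. The lifts of a generator of $G_0$ generate $\Gamma$. Each has a fixed point, because $1$ is not an eigenvalue of its linear part.
\end{proof}

\begin{prop}\label{prop:top}
If two quotients $A/G$ and $A'/G'$ by admissible actions are homeomorphic, then there are group isomorphisms $G\simeq G'$ and $\Lam\simeq\Lam'$ compatible with the linear actions.
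\end{prop}

\begin{proof}
Near a singular point $x$, the space $X$ is a cone over the lens space $S^5/G_0$, so $H_2(X,X\setminus\{x\};\ZZ)\simeq G_0$. At a smooth point this group vanishes. The topology of $X$ therefore determines $X^\circ$. The preimage of $X^\circ$ in $\CC^3$ is the complement of a discrete set, hence simply connected, and $\Gamma$ acts freely on it. So $\pi_1(X^\circ)\simeq\Gamma$.

The subgroup $\Lam$ consists of the elements of $\Gamma$ with finitely many conjugates. Indeed, conjugating an element with linear part $M\neq\id$ by $\lambda\in\Lam$ adds $(1-M)\lambda$ to its translation part, and this takes infinitely many values. Thus the abstract group $\Gamma$ determines $\Lam$, the quotient $G$, and the conjugation action of $G$ on $\Lam$, which is $\rho$.
\end{proof}

\begin{cor}\label{cor:inv}
Let $\Lam^u$ be the sublattice fixed by $\rho(u)$. Then the group $G$ and the numbers
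\[
m(X):=\Big[\Lam:\sum_{u\neq1}\Lam^u\Big],\qquad
n(X):=\#\{u\neq1\mid(1+\rho(u)+\rho(u)^2)\Lam\subset3\Lam\}
\]
depend only on the homeomorphism type of $X$. \qed
\end{cor}

\section{Fine Classification by Normal Forms}\label{sec:fine}

It remains to treat $\ZZ_3^2$ and $\He(3)$. We first find a normal form for $\ZZ_3^2$, which also applies to a subgroup of $\He(3)$, and then consider the two groups separately.

Put $\theta:=1+2\ze_3=3t$. Then $\theta^2=-3$, $\theta R=(\ze_3-1)R$ and $R/\theta R=\FF_3$. We write $[x]$ for the reduction of a number or vector modulo $\theta$, so that $[\ze_3]=1$.

\begin{rem}\label{rem:units}
Every element of $R\setminus\theta R$ is congruent modulo $3$ to exactly one unit of $R$. Indeed, these elements form six residue classes modulo $3$. The six units lie in different classes, since their differences have absolute value at most $2$.
\end{rem}

For a subspace $C\subset\FF_3^3$ containing $e$, we define the lattices
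\[
L_C:=\{x\in R^3\mid[x]\in C\}\qquad\text{and}\qquad\Lam_C:=\theta L_C .
\]
They satisfy $p_i(L_C)=R$ and $3R^3\subset\Lam_C\subset\theta R^3$. This is the familiar construction of an Eisenstein lattice from a ternary code \cite[Chapter~7]{CS}. The subspace $C$ takes over the role of the isogeny kernel in \cite{GK22}.

\begin{prop}\label{prop:normal}
Let $h(z)=Mz+a$, with $a\in\CC^3$, and $k(z)=\ze_3z$ generate an admissible action of $\ZZ_3^2$ on $\CC^3/\Lam$. Then, after a linear change of coordinates,
\[
M=D,\qquad a\equiv e\pmod{3R^3},\qquad\Lam=\Lam_C
\]
for a subspace $C\ni e$. Conversely, for every subspace $C\ni e$, the maps
\begin{equation}\label{eq:hk}
h(z)=Dz+e,\qquad k(z)=\ze_3z
\end{equation}
define an admissible action of $\ZZ_3^2$ on $\CC^3/\Lam_C$.
\end{prop}

\begin{proof}
By Theorem~\ref{theo:groups}, we may assume that $M=D$, and we can still rescale each coordinate. The elements outside $\langle k\rangle$ are
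\[
h_i:=hk^{i-1}\colon z\mapsto D_iz+a,\qquad D_i:=\ze_3^{i-1}D\qquad(i=1,2,3),
\]
and their inverses. The matrix $D_i$ has its eigenvalue $1$ in position $i$, so
\begin{equation}\label{eq:norm}
(1+D_i+D_i^2)z=3z_ie_i .
\end{equation}
The lattice $L:=\theta^{-1}\Lam$ is an $R$-module stable under $D$. By \eqref{eq:norm}, it contains $3p_i(L)e_i$. Hence $p_i(L)$ is a non-zero discrete $R$-submodule of $\CC$, and so it is free of rank one. We rescale to get $p_i(L)=R$ for all $i$. Then $3R^3\subset L\subset R^3$.

By direct computation, Lemma~\ref{le:fix}(2) and \eqref{eq:norm}, respectively, we have on $\CC^3/\Lam$:
\begin{enumerate}
\item[(a)] $hk=kh\iff(\ze_3-1)a\in\Lam\iff a\in L$,
\item[(b)] $h_i$ is free $\iff a_i\notin p_i(\Lam)=\theta R$,
\item[(c)] $h_i^3=1\iff3a_ie_i\in\Lam\iff\theta a_ie_i\in L$.
\end{enumerate}
By (a) and (b), each $a_i$ lies in $R\setminus\theta R$. By Remark~\ref{rem:units}, a further rescaling by units achieves $a\equiv e\pmod{3R^3}$. Now (a) gives $e\in L$, and (c) gives $\theta R^3\subset L$. Thus $L=L_C$ for $C:=L/\theta R^3\ni e$.

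Conversely, $L_C$ is stable under $D$ and $\ze_3$, because both reduce to the identity modulo $\theta$. Conditions (a), (b) and (c) hold for $L=L_C$ and $a=e$. So \eqref{eq:hk} defines an action of $\ZZ_3^2$ whose fixed locus is that of $k$, and $\rho$ embeds this group into $\SL(3,\CC)$.
\end{proof}

The subspaces containing $e$ correspond to the six subspaces of $\FF_3^3/\langle e\rangle\simeq\FF_3^2$. They are
\begin{equation}\label{eq:codes}
\FF_3^3,\qquad\langle e,e_i\rangle\ \ (i=1,2,3),\qquad\langle e\rangle,\qquad e^\perp:=\{x_1+x_2+x_3=0\}.
\end{equation}

\begin{rem}\label{rem:axes}
The invariants $m$ and $n$ can be computed on $L_C$ in place of $\Lam_C$. The sublattice of $L_C$ fixed by $D_i^{\pm1}$ is $Re_i$ if $e_i\in C$, and $\theta Re_i$ otherwise.
\end{rem}

\subsection{The Case $\He(3)$}
We have to add one generator to the normal form \eqref{eq:hk}.

\begin{prop}\label{prop:He}
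Up to an affine change of coordinates, the admissible actions of $\He(3)$ are precisely those generated by
\[
g(z)=Pz-\theta e_1,\qquad h(z)=Dz+e,\qquad k(z)=\ze_3z
\]
on $\CC^3/\Lam_C$, where $C=\langle e\rangle$ or $C=e^\perp$. The two quotients are not homeomorphic.
\end{prop}

\begin{proof}
\emph{Step 1: the origin.} Consider an admissible action. The element $k$ of Theorem~\ref{theo:groups} generates the centre, so there are generators $g,h$ with $gh=hkg$. Choose lifts $\tilde g,\tilde h$ to $\CC^3$. Then $\tilde k:=\tilde h^{-1}\tilde g\tilde h\tilde g^{-1}$ is a lift of $k$, and we take its fixed point as origin. By Proposition~\ref{prop:normal}, we may assume that $\Lam=\Lam_C$ and
\[
\tilde k(z)=\ze_3z,\qquad\tilde h(z)=Dz+a\ \text{ with }\ a\equiv e\pmod{3R^3},\qquad\tilde g(z)=Mz+b .
\]
As in (a) above, $gk=kg$ gives $b\in L_C\subset R^3$. The identity $\tilde g\tilde h=\tilde h\tilde k\tilde g$ holds on $\CC^3$, and not just modulo $\Lam$. With $D_2=\ze_3D=\diag(\ze_3,1,\ze_3^2)$, it reads
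\begin{equation}\label{eq:rel}
MD=D_2M,\qquad(M-1)a=(D_2-1)b .
\end{equation}

\emph{Step 2: the linear part.} Since also $PD=D_2P$, the matrix $U:=MP^{-1}$ commutes with $D_2$. So $U=\diag(u_1,u_2,u_3)$. The $u_i$ are units of $R$, because $ML_C=L_C$ and $p_i(L_C)=R$ for all $i$. Modulo $3$, the second equation in \eqref{eq:rel} becomes
\[
u_1\equiv1+(\ze_3-1)b_1\equiv\ze_3^{[b_1]},\qquad u_2\equiv1,\qquad u_3\equiv1+(\ze_3^2-1)b_3\equiv\ze_3^{-[b_3]} .
\]
Here we used the binomial formula and $\theta^2=-3$. Remark~\ref{rem:units} now gives $U=\diag(\ze_3^{[b_1]},1,\ze_3^{-[b_3]})$. From $\det U=1$ we get $[b_1]=[b_3]=:r$, and hence $U=D_2^r$.

The map $\tilde h\tilde k$ has linear part $D_2$ and acts on $R^3/\theta R^3$ as translation by $e$. After replacing $g$ by $(hk)^{-r}g$, we therefore have
\[
g(z)=Pz+b,\qquad b\in R^3,\qquad[b_1]=[b_3]=0 .
\]

\emph{Step 3: the translation part.} The relation $g^3=1$ says that $(b_1+b_2+b_3)e$ lies in $\Lam_C\subset\theta R^3$. So $[b_2]=0$ as well, and $b\in\theta R^3$. Now move the origin to a point $x\in\theta R^3$. The translation parts of $h$ and $k$ change by elements of $3R^3\subset\Lam_C$, so \eqref{eq:hk} still holds. The vector $b$ changes by $(P-1)x$, which can be any vector in $\theta R^3$ with coordinate sum zero. We can thus arrange $b_2=b_3=0$. Reducing modulo $3R^3$, we obtain
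\[
g(z)=Pz+\varepsilon\theta e_1,\qquad\varepsilon\in\{0,1,-1\}.
\]

\emph{Step 4: freeness.} For $j\in\{0,1,-1\}$, the linear part $PD^j$ of $gh^j$ has eigenvalues $1,\ze_3,\ze_3^2$ and preserves the form $\ell_j(z):=z_1+z_2+\ze_3^jz_3$. Modulo $\theta$, this form is the coordinate sum. Hence $\ell_j(\Lam_C)=3R$ if $C\subset e^\perp$, and $\ell_j(\Lam_C)=\theta R$ otherwise. The translation parts of $g$, $gh$ and $gh^{-1}$ are
\[
\varepsilon\theta e_1,\qquad\varepsilon\theta e_1+e,\qquad\varepsilon\theta e_1-PD^{-1}e .
\]
Since $2+\ze_3^{\pm1}\equiv\mp\theta\pmod3$, the value of $\ell_j$ on the translation part of $gh^j$ is
\[
\varepsilon\theta+j\,\ell_j(e)=\varepsilon\theta+j(2+\ze_3^j)\equiv(\varepsilon-j^2)\theta\pmod3 .
\]
By Lemma~\ref{le:fix}(2), the three elements $gh^j$ are all free if and only if $C\subset e^\perp$ and $\varepsilon=-1$. So every admissible action has the stated form.

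\emph{Step 5: existence.} Let $C=\langle e\rangle$ or $e^\perp$, and let $g,h,k$ be as in the statement. The matrix $P$ preserves $\Lam_C$. We have $g^3=1$ because $\theta e\in\Lam_C$. We have $gk=kg$ and $gh=hkg$ because $Pe=e$ and
\[
(D_2-1)\theta e_1=(\ze_3-1)\theta e_1\in3R^3 .
\]
Together with Proposition~\ref{prop:normal}, this gives an action of $\He(3)$ with linear parts in $\SL(3,\CC)$. The representation $\rho$ is faithful, since it is faithful on the centre. The conjugacy class of a non-central element $u$ is $u\langle k\rangle$. So every element outside $\langle h,k\rangle$ is conjugate to some $(gh^j)^{\pm1}$, and is free by Step~4. The action is therefore admissible.

\emph{Step 6: the invariant $m$.} For $u\notin\langle h,k\rangle$, the matrix $\rho(u)$ is congruent to $P^{\pm1}$ modulo $\theta$. Its fixed vectors in $L_C$ thus lie in $L_{\langle e\rangle}$. Moreover, $P$ fixes $e$, and $C$ contains no $e_i$. By Remark~\ref{rem:axes}, we get $\sum_{u\neq1}L_C^u=L_{\langle e\rangle}$. Hence $m=1$ for $C=\langle e\rangle$ and $m=3$ for $C=e^\perp$, and Corollary~\ref{cor:inv} applies.
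\end{proof}

\subsection{The Case $\ZZ_3^2$}
Here we only need to compare the six subspaces in \eqref{eq:codes}.

\begin{prop}\label{prop:Z32}
Up to an affine change of coordinates, the admissible actions of $\ZZ_3^2$ are precisely the actions \eqref{eq:hk} on $\CC^3/\Lam_C$, where $C$ is $\FF_3^3$, $\langle e,e_3\rangle$, $\langle e\rangle$ or $e^\perp$. No two of the four quotients are homeomorphic.
\end{prop}

\begin{proof}
Take a fixed point of $k$ as origin and apply Proposition~\ref{prop:normal}. The coordinate change $P$ commutes with $k$, conjugates $h$ to $hk$, and permutes the three planes $\langle e,e_i\rangle$ cyclically. So the four listed subspaces suffice.

By Remark~\ref{rem:axes}, the number $m$ is the index in $C$ of the span of the unit vectors lying in $C$. By \eqref{eq:norm}, we have $(1+D_i+D_i^2)L_C=3Re_i$. Hence the elements counted by $n$ are $k^{\pm1}$ and those $h_i^{\pm1}$ with $e_i\in C$. The values are as follows.
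\begin{center}
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|}\hline
$C$ & $\FF_3^3$ & $\langle e,e_3\rangle$ & $\langle e\rangle$ & $e^\perp$\\ \hline
$(m,n)$ & $(1,8)$ & $(3,4)$ & $(3,2)$ & $(9,2)$\\ \hline
\end{tabular}}
\end{center}
The four pairs are distinct, so Corollary~\ref{cor:inv} applies.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We now match the normal forms with the table and collect the results.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Theorem~\ref{theo:groups} gives the four groups and shows that the cyclic ones act as in rows~1 and~2. These two actions are admissible, since they are linear of determinant one and no non-trivial element has the eigenvalue $1$.

Propositions~\ref{prop:He} and~\ref{prop:Z32} give all admissible actions of the other two groups. The diagonal coordinate changes below turn them into rows~3 to~8. To check this, use $t\theta=-1$ and $\frac13\Lam_C=R^3+tC$, where the elements of $C$ are lifted to $\ZZ^3$. In the last two rows, use also $-\frac13e\equiv\frac23e\pmod{R^3}$ and $k=[g,h]$.
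\begin{center}
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c||c|c|}\hline
row & $3$ & $4$ & $5$ & $6$ & $7$ & $8$\\ \hline
$C$ & $\FF_3^3$ & $\langle e,e_3\rangle$ & $\langle e\rangle$ & $e^\perp$ & $\langle e\rangle$ & $e^\perp$\\ \hline
multiply $z$ by & $t$ & $\diag(\frac13,\frac13,t)$ & $\frac13$ & $\frac13$ & $-\frac13$ & $-\frac13$\\ \hline
\end{tabular}}
\end{center}
All eight tori are abelian varieties: the first is the torus attached to a CM-type of $\mathbb Q(\ze_7)$, and the others are isogenous to $(\CC/R)^3$.

Quotients by different groups are not homeomorphic by Corollary~\ref{cor:inv}. Different rows with the same group are separated by Propositions~\ref{prop:He} and~\ref{prop:Z32}. Hence there are exactly eight classes, both up to biholomorphism and up to homeomorphism.

The assertions on the singularities, the canonical class and the resolutions are Proposition~\ref{prop:res}. The fundamental groups are given by Proposition~\ref{prop:pi1}. For $i\geq3$, it also shows that the universal cover of $Z_i$ is $A/\langle k\rangle$, which is $Z_2$ by Theorem~\ref{theo:groups}.
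\end{proof}

\end{document}
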